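# Maximal green sequences for all reduced plabic graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ford and Serhiyenko proved that the quiver of a reduced plabic graph has a green-to-red sequence. We prove that every such quiver has a *maximal green* sequence. In type $(k,n)$ our sequence has length at most $\min(k,n-k)(k-1)(n-k-1)$. For every plabic graph of the top cell this is optimal up to a factor of 4, even among green-to-red sequences. We also determine the exact minimal length for every square product of simply laced Dynkin diagrams.

## 1. Introduction

A green-to-red sequence is a sequence of mutations that turns all vertices of a framed quiver red. It is a *maximal green sequence* (MGS) if it mutates only at green vertices. An MGS writes the refined Donaldson–Thomas series as a product of quantum dilogarithms with no inverse factors. It also gives a finite maximal chain of torsion classes for the Jacobian algebra; see [KD].

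### Previous results

Let $Q_G$ be the mutable part of the quiver of a reduced plabic graph $G$. Ford and Serhiyenko [FS] proved that $Q_G$ has a green-to-red sequence. Such sequences were later obtained for Banff quivers [BM] and for braid varieties [CGGLSS]. For positroid varieties, the resulting transformation was identified with the Muller–Speyer twist in [CLSW].

These results do not give an MGS. The existence of a green-to-red sequence is invariant under mutation, but the existence of an MGS is not [Mu]. So one cannot reduce to a convenient seed, as [FS] does.

Maximal green sequences were known for special seeds and classes:

- the rectangles seed of the Grassmannian [MS];
- square products of Dynkin diagrams, due to Keller (see [KD]);
- quivers of type $A$ [GM], and mutation-finite quivers with known exceptions [Mi];
- the standard seeds of double Bott–Samelson cells [SW] and of symmetric CGL extensions [Y].

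Minimal lengths were known for acyclic quivers and in mutation types $A$, $D$ and $\widetilde A$ [BDP, CDRSW, GMS]. To my knowledge, the existence of an MGS for an arbitrary reduced plabic graph was open, even for the top cell.

### New results

A reduced plabic graph has *type* $(k,n)$ if its faces are labelled by $k$-subsets of $[n]$. We assume $2\le k\le n-2$, since otherwise $Q_G$ is empty. Put
$$m=n-k,\qquad \kappa=\min(k,m),\qquad \rho=(k-1)(m-1).$$

**Theorem A.** *Let $G$ be any reduced plabic graph of type $(k,n)$, with $N$ interior faces. Then $Q_G$ has a maximal green sequence of length at most*
$$\min\{\kappa\rho,\ 2(\kappa-1)N\}.$$

This comes from a structural statement. Write $Sac$ for $S\cup\{a,c\}$. Call a square move $Sac\mapsto Sbd$ *raising* if $a<b<c<d$, and call its inverse *lowering*. Identify subsets of $[n]$ with binary words. Let $\mathcal R^-$ be the collection of $k$-subsets with no subsequence $0101$; this is the rectangles seed. Let $\mathcal R^+$ be the collection of those with no subsequence $1010$.

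**Theorem B.** *Every sequence of raising moves from $\mathcal R^-$ to $\mathcal R^+$ is a maximal green sequence. Every maximal weakly separated collection lies on such a sequence of length at most $\kappa\rho$.*

The last theorem gives lower bounds.

**Theorem C.** *Let $\Delta,\Delta'$ be connected simply laced Dynkin diagrams with ranks $r,r'$ and Coxeter numbers $h,h'$.*

1. *The minimal length of an MGS of the square product $\Delta\square\Delta'$ is $\frac12rr'\min(h,h')$. The same holds for green-to-red sequences.*
2. *For every quiver mutation equivalent to $\Delta\square\Delta'$, every green-to-red sequence has length at least $\dfrac{rr'hh'}{2(h+h')}$.*
3. *If $G$ is a reduced plabic graph for the top cell of $\mathrm{Gr}(k,n)$, every green-to-red sequence of $Q_G$ has length at least $\dfrac{km}{2n}\rho\ge\dfrac{\kappa\rho}{4}$.*

Raising and lowering moves go back to [LZ] and [DKK]. Monotone chains of them are closely related to the higher Bruhat orders of Manin and Schechtman, through the zonotopal tilings of [Ga]. We construct the chains directly, because we need to control their length. Their greenness is certified by the function $I\mapsto\sum_{\{i,j\}\subset I}\min(i,j)$. The Rotation Lemma of [BHIT] then moves the start of the sequence to the given graph.

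## 2. Green sequences

For a quiver $Q$, let $\beta_{ij}$ be the number of arrows $i\to j$ minus the number of arrows $j\to i$. Write $[x]_+=\max(x,0)$.

Initially vertex $i$ has $c$-vector $\mathbf c_i=e_i$. After any sequence of mutations, each $c$-vector is either nonnegative (*green*) or nonpositive (*red*) [DWZ]. Mutation at a vertex $v$ whose $c$-vector has sign $\varepsilon$ acts by
$$\mathbf c'_v=-\mathbf c_v,\qquad \mathbf c'_i=\mathbf c_i+[\varepsilon\beta_{iv}]_+\,\mathbf c_v\quad(i\ne v).\tag{1}$$
In particular, the $c$-vectors always form a $\mathbb Z$-basis. The $c$-vector of a mutation step is that of the mutated vertex just before the step.

We use two known results.

**Restriction** ([Mu]; [GMS, Theorem 3.3]). Let $Q'$ be a full subquiver of $Q$. Given an MGS of $Q$, the subsequence of its $c$-vectors that are supported on $Q'$ is the sequence of $c$-vectors of an MGS of $Q'$.

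**Rotation** ([BHIT]). Let $(v_1,\dots,v_\ell)$ be an MGS of $Q$. There is a permutation $\sigma$ of the vertices such that, for every $s$, the sequence $(v_{s+1},\dots,v_\ell,\sigma v_1,\dots,\sigma v_s)$ is an MGS of $\mu_{v_s}\cdots\mu_{v_1}Q$.

**Lemma 2.1.** *Suppose each quiver along a mutation sequence carries real numbers $\xi_i$ on its vertices. Assume:*

- *all $\xi_i$ are positive at the start and negative at the end;*
- *at each step the mutated vertex $v$ has $\xi_v>0$, and*
$$\xi'_v=-\xi_v,\qquad \xi'_i=\xi_i+[\beta_{iv}]_+\,\xi_v\quad(i\neq v).\tag{2}$$

*Then the sequence is an MGS.*

*Proof.* Let $\theta$ be the initial vector $\xi$. We show by induction that $\xi_i=\langle\theta,\mathbf c_i\rangle$ throughout. Suppose this holds before a step. Since $\theta$ is positive and $\xi_v>0$, the vertex $v$ is green. Then (1) and (2) show that the equality persists. At the end all $\langle\theta,\mathbf c_i\rangle$ are negative, so all vertices are red. ∎

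A *sweep* is a sequence of mutations in which no vertex is mutated twice. It may be empty.

**Lemma 2.2.** *Within any mutation sequence, the $c$-vectors of the steps of a sweep are linearly independent.*

*Proof.* Let the sweep be $u_1,\dots,u_s$. By (1), the $c$-vector of step $j$ is the $c$-vector of $u_j$ at the start of the sweep, plus a linear combination of the $c$-vectors of steps $1,\dots,j-1$. The vertices $u_j$ are distinct, and the $c$-vectors at the start form a basis. ∎

## 3. Plabic tilings

### 3.1. Background

Two $k$-subsets $I,J$ of $[n]$ are *weakly separated* if there are no cyclically ordered $a,b,c,d$ with $a,c\in I\setminus J$ and $b,d\in J\setminus I$. We write $I-x+y$ for $(I\setminus\{x\})\cup\{y\}$.

Let $\mathcal C$ be a collection of pairwise weakly separated $k$-subsets. For $|K|=k-1$ and $|L|=k+1$, put
$$\mathcal W(K)=\{I\in\mathcal C:K\subset I\},\qquad \mathcal B(L)=\{I\in\mathcal C:I\subset L\}.$$
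Draw $I$ at the point $\sum_{i\in I}(i,-i^2)\in\mathbb R^2$. If $\mathcal W(K)$ has at least three elements, its convex hull is a *white tile*. *Black tiles* are defined in the same way from the $\mathcal B(L)$.

The following facts are standard [OPS, P, S]. See [OS, §§1, 4] for a summary of the tilings.

**(P1)** The face labels of a reduced plabic graph $G$ form a weakly separated collection $\mathcal C_G$. The maximal weakly separated collections are exactly those coming from graphs of the top cell. Each has $km+1$ elements. These are the $n$ cyclic intervals, called *frozen*, and $\rho$ other sets, called *mutable*.

**(P2)** The tiles of a weakly separated collection are faces of a polygonal complex embedded in the plane. For $\mathcal C_G$, this complex is the planar dual of $G$ after unicoloured edges are contracted and bivalent vertices are removed. (These operations do not change $Q_G$.) For a maximal collection, the tiles fill a disk whose boundary is the cycle of cyclic intervals.

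Until Section 6, $\mathcal C$ is maximal. Its mutable sets are then exactly the interior vertices. An interior edge $IJ$ lies in one white tile, $\mathcal W(I\cap J)$, and one black tile, $\mathcal B(I\cup J)$.

Orient the edges counterclockwise around white tiles and clockwise around black tiles. This gives a quiver $\widetilde Q(\mathcal C)$, with mutable part $Q(\mathcal C)$. Around a mutable vertex the tile colours alternate, and so do incoming and outgoing arrows.

**(P3)** Suppose $a,b,c,d\notin S$ are cyclically ordered and $Sab,Sbc,Scd,Sad,Sac\in\mathcal C$. Then the first four sets are exactly the neighbours of $Sac$. Replacing $Sac$ by $Sbd$ gives another maximal collection. This *square move* mutates $\widetilde Q(\mathcal C)$ at $Sac$, up to arrows between frozen vertices.

The words in $\mathcal R^-$ have the form $1^*0^*1^*0^*$, and those in $\mathcal R^+$ have the form $0^*1^*0^*1^*$. Each collection therefore has $km+1$ elements. So a maximal collection contained in $\mathcal R^\pm$ equals it.

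### 3.2. The neighbourhood of a mutable vertex

The *height* of $I$ is its first coordinate $\sum_{i\in I}i$. The vertices of a tile have distinct heights. They lie on a parabola, which is concave for a white tile and convex for a black tile. Hence tiles are strictly convex. If the vertices of a tile are $I_1,\dots,I_s$ in order of increasing height, then for either colour its arrows are
$$I_s\to I_{s-1}\to\cdots\to I_1\to I_s.$$

Call $I_1$ the *bottom* of the tile, $I_s$ its *top*, and the other vertices *middle* vertices. Call the edge $I_1I_s$ *long* and the other edges *short*. An edge is long exactly when its arrow increases height. So an interior edge is long in both its tiles or short in both.

Let $I$ be mutable. All angles at $I$ are less than $\pi$, so $I$ has both higher and lower neighbours. The higher neighbours are consecutive around $I$, and so are the lower ones. Thus $I$ is a middle vertex of exactly two tiles.

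The first and last edges to higher neighbours lie in these two tiles. They are therefore short and point towards $I$. By alternation, the number of higher neighbours is odd. The same holds for lower neighbours, and the two tiles have different colours. Write them as
$$W_I=\mathcal W(I-c(I)),\qquad B_I=\mathcal B(I+b(I)),$$
which defines $c(I)\in I$ and $b(I)\notin I$.

Abbreviate the neighbour $I-x+y$ by $(x,y)$. It is higher than $I$ exactly when $x<y$. Two consecutive neighbours have the same $x$ if the tile between them is white, and the same $y$ if it is black. Listed from $W_I$ to $B_I$, the higher neighbours are therefore
$$(x_0,y_0),\ (x_1,y_0),\ (x_1,y_1),\ \dots,\ (x_p,y_p),\qquad x_0=c(I),\quad y_p=b(I),\tag{3}$$
and the lower neighbours are
$$(x'_0,y'_0),\ (x'_1,y'_0),\ (x'_1,y'_1),\ \dots,\ (x'_q,y'_q),\qquad x'_0=c(I),\quad y'_q=b(I).\tag{4}$$
The arrows at $I$ are
$$\begin{aligned}
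&\text{short:}&& (x_j,y_j)\to I, && I\to(x'_j,y'_j),\\
&\text{long:}&& I\to(x_{j+1},y_j), && (x'_{j+1},y'_j)\to I.
\end{aligned}\tag{5}$$

For $1\le j\le p$, the white tile between $(x_j,y_{j-1})$ and $(x_j,y_j)$ has bottom $I$. Its top is $(x_j,y_{j-1})$, the other end of the long edge. Hence
$$y_0>y_1>\dots>y_p.\tag{6}$$

## 4. Raising moves are green

For a set $I$, and for a mutable $I\in\mathcal C$ respectively, define
$$f(I)=\sum_{\{i,j\}\subset I,\ i\ne j}\min(i,j),\qquad\qquad \xi_I=\sum_{I\to J}f(J)-\sum_{J\to I}f(J).$$
The sums defining $\xi_I$ run over arrows of $\widetilde Q(\mathcal C)$, so they include frozen neighbours.

**Lemma 4.1.** *We have $\xi_I=c(I)-b(I)$. If $I$ has no subsequence $0101$, then $\xi_I>0$. If $I$ has no subsequence $1010$, then $\xi_I<0$.*

*Proof.* Put $F(z)=\sum_{i\in I\setminus\{z\}}\min(i,z)$. Then
$$f(I-x+y)=f(I)-F(x)+F(y)-\min(x,y).$$
The white tiles at $I$ pair each incoming arrow with an outgoing arrow having the same $x$. The black tiles do the same for $y$. So the terms $f(I)$, $F(x)$ and $F(y)$ cancel in $\xi_I$. What remains is the sum of $\min(x,y)$ over incoming arrows minus its sum over outgoing arrows. By (5),
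$$\xi_I=\Big(\sum_{j=0}^{p}x_j-\sum_{j=1}^{p}x_j\Big)+\Big(\sum_{j=0}^{q-1}y'_j-\sum_{j=0}^{q}y'_j\Big)=x_0-y'_q=c(I)-b(I).$$
This is nonzero, because $c(I)\in I$ and $b(I)\notin I$.

By (3) and (4),
$$y'_0<c(I)<y_0,\qquad x_p<b(I)<x'_q.$$
If $\xi_I>0$, the positions $x_p<b(I)<c(I)<y_0$ carry the subsequence $1010$. If $\xi_I<0$, the positions $y'_0<c(I)<b(I)<x'_q$ carry $0101$. ∎

**Lemma 4.2.** *In a raising move at $v=Sac$, we have $\xi_v>0$, and $\xi$ changes by rule (2).*

*Proof.* Let $a<b<c<d$ be the elements in the move. The vertex $Sac$ is a middle vertex of both $\mathcal W(Sa)$ and $\mathcal B(Sabc)$. This gives arrows $Sad\to Sac$, $Sbc\to Sac$ and $Sac\to Sab$. By alternation, the fourth arrow is $Sac\to Scd$. Put
$$\mathrm{In}=f(Sad)+f(Sbc),\qquad \mathrm{Out}=f(Sab)+f(Scd),$$
and let $T=2f(S)+\sum_{i\in S}\sum_{z\in\{a,b,c,d\}}\min(i,z)$. Then
$$f(Sac)+f(Sbd)=T+a+b=\mathrm{In},\qquad \mathrm{Out}=T+a+c.$$
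So $\xi_v=\mathrm{Out}-\mathrm{In}=c-b>0$. Mutation reverses the arrows at $v$, so $\xi'_v=-\xi_v$.

For a mutable $i\ne v$ and any $j\neq v$, the mutation rule is
$$\beta'_{iv}=-\beta_{iv},\qquad \beta'_{ij}=\beta_{ij}+[\beta_{iv}]_+[\beta_{vj}]_+-[-\beta_{iv}]_+[-\beta_{vj}]_+.$$
Therefore
$$\begin{aligned}
\xi'_i-\xi_i&=-\beta_{iv}\big(f(Sac)+f(Sbd)\big)+[\beta_{iv}]_+\mathrm{Out}-[-\beta_{iv}]_+\mathrm{In}\\
&=[\beta_{iv}]_+(\mathrm{Out}-\mathrm{In}).
\end{aligned}$$
This is (2). ∎

By Lemma 4.1, $\xi$ is positive on $\mathcal R^-$ and negative on $\mathcal R^+$. Lemmas 4.2 and 2.1 now prove the first assertion of Theorem B.

## 5. A short chain through every collection

Call a set *$n$-free* if it does not contain $n$.

**Lemma 5.1.** *If $\mathcal C$ has an $n$-free mutable set, then $\mathcal C$ admits a raising move $Sac\mapsto Sbn$ with $a<b<c<n$.*

*Proof.* We first record an observation.

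> $(*)$ If $n\notin L$, every middle vertex of the tile $\mathcal B(L)$ is mutable.

Indeed, such a vertex is $L-y$, where $x<y<z$ for some $x,z\in L$. The positions $x<y<z<n$ carry $1010$, so $L-y$ is not a cyclic interval.

Call an edge $JI$, with $J$ lower than $I$, *marked* if it is interior, both its ends are $n$-free, and $(I\cap J)+n\in\mathcal C$. The top of its white tile is then $(I\cap J)+n$. So a marked edge is short, and $I$ is a middle vertex of its white tile. Call a marked edge *good* if $I$ is also a middle vertex of its black tile.

*Step 1: there is a marked edge.* Let $X$ be the set of tiles all of whose vertices are $n$-free. If $I$ is mutable and $n$-free, then $b(I)<x'_q<n$, so $B_I\in X$. Thus $X$ is nonempty.

The edges lying in exactly one tile of $X$ form a nonempty graph with even degrees. This graph contains a cycle. All vertices of the cycle are $n$-free, so it is not the boundary of the disk. Hence it contains an interior edge.

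The black tile of this edge belongs to $X$, because both ends are $n$-free. So its white tile does not belong to $X$. This means that the edge is marked.

*Step 2: there is a good edge.* Choose a marked edge $JI$ with $J$ as low as possible, and suppose it is not good. Then $I$ is the top of its black tile. The edge is short, so $J$ is a middle vertex of that tile. By $(*)$, $J$ is mutable, and the tile is $B_J$.

Use the lists (3) and (4) at $J$. Then $I=(x_p,y_p)$. We claim that $W_J$ has a vertex containing $n$.

- If $p=0$, then $W_J$ is the white tile of $JI$, and the claim holds.
- If $p\ge1$, the top of the white tile of $JI$ is $(x_p,y_{p-1})$, so $y_{p-1}=n$. By (6), $y_0=n$. The vertex $(x_0,y_0)$ of $W_J$ therefore contains $n$.

The edge from $J$ to its lower neighbour $(x'_0,y'_0)$ is interior, has $n$-free ends, and has white tile $W_J$. So it is marked. This contradicts the choice of $J$.

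*Step 3: the highest good edge gives the move.* Choose a good edge $JI$ with $I$ as high as possible. By $(*)$, $I$ is mutable. The two tiles of $JI$ are $W_I$ and $B_I$.

Now use (3) and (4) at $I$. Since $W_I$ and $B_I$ share their lower edge at $I$, we have $q=0$. Since $I$ has more than two neighbours, $p\ge1$.

For $0\le j\le p-1$, the edge from $I$ to $(x_j,y_j)$ is short, and its black tile has bottom $I$. So $(x_j,y_j)$ is a middle vertex of that tile. If this edge were marked it would be good, contrary to the choice of $I$. Hence none of these edges is marked.

For $j=0$, the white tile is $W_I$, which has a vertex containing $n$. As the edge is not marked, we must have $y_0=n$.

Suppose $p\ge2$, and take $j=1$. By (6), the vertex $(x_1,y_1)$ is $n$-free. The white tile of the edge contains $(x_1,y_0)=(x_1,n)$. So the edge is marked, a contradiction. Hence $p=1$.

Put $a=x_1$, $b=b(I)$, $c=c(I)$ and $S=I\setminus\{a,c\}$. The higher neighbours of $I=Sac$ are $San$, $Scn$ and $Sbc$, and its lower neighbour is $Sab$. Comparing heights gives $a<b<c<n$. So (P3) supplies the move. ∎

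**Proposition 5.2.** *Every maximal collection $\mathcal C$ can be transformed into $\mathcal R^+$ by at most $\kappa\rho/2$ raising moves, forming $\kappa-1$ consecutive sweeps. The same holds for $\mathcal R^-$ with lowering moves.*

*Proof.* We first prove the statement for $\mathcal R^+$ with $k$ in place of $\kappa$. Fix $m$ and induct on $k$. For $k=1$ all sets are singletons, and there is nothing to do.

Let $k\ge 2$. Apply Lemma 5.1 until every mutable set contains $n$. Each move replaces an $n$-free set by a set containing $n$. So the moves form one sweep, of length at most $(k-1)(m-1)$.

The remaining $n$-free sets are the $m$ intervals of size $k$ in $[n-1]$. Delete $n$ from all the other sets. This gives a weakly separated collection $\mathcal C'$ of $(k-1)$-subsets of $[n-1]$. It has $km+1-m=(k-1)m+1$ elements, so it is maximal by (P1).

Apply the induction hypothesis to $\mathcal C'$, and lift each move by adding $n$ to $S$. Appending a $1$ to a word cannot create a subsequence $1010$, and intervals have no such subsequence. So we end at $\mathcal R^+$. We have used $k-1$ sweeps, of total length at most
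$$\sum_{j=2}^k(j-1)(m-1)=\frac{k\rho}{2}.$$

The reflection $i\mapsto n+1-i$ and complementation both preserve weak separation. Each exchanges raising with lowering moves, and $\mathcal R^+$ with $\mathcal R^-$. Complementation also exchanges $k$ and $m$. Their composite gives the statement for $\mathcal R^+$ with $m$ in place of $k$. Reflection then gives the statements for $\mathcal R^-$. ∎

Reverse the lowering sequence and follow it by the raising sequence. This gives a chain of raising moves
$$\mathcal R^-\longrightarrow\cdots\longrightarrow\mathcal C\longrightarrow\cdots\longrightarrow\mathcal R^+\tag{7}$$
of length at most $\kappa\rho$, with $\kappa-1$ sweeps on each side of $\mathcal C$. This completes the proof of Theorem B. ∎

## 6. Proof of Theorem A

Extend $\mathcal C_G$ to a maximal weakly separated collection $\mathcal C$. We first check that $Q_G$ is a full subquiver of $Q(\mathcal C)$.

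Let $I$ label an interior face of $G$. By (P2), tiles of $\mathcal C_G$ cover a neighbourhood of $I$. Each is contained in the tile of $\mathcal C$ with the same label $K$ or $L$. Distinct tiles of $\mathcal C$ have disjoint interiors, so the two coloured tilings agree near $I$. Every vertex of a smaller tile is a vertex of the corresponding larger tile, so the edges at $I$ also have the same endpoints. Thus $I$ is mutable in $\mathcal C$ and has the same arrows in both quivers.

The convention for orienting $Q_G$ is immaterial. Applying $i\mapsto n+1-i$ to a collection reverses the order of heights, and hence reverses all arrows.

By Theorem B, the chain (7) is an MGS of $Q(\mathcal R^-)$. Rotate it to start at $\mathcal C$. A permutation of the vertices takes sweeps to sweeps. We therefore obtain an MGS of $Q(\mathcal C)$ of length at most $\kappa\rho$, consisting of $2(\kappa-1)$ sweeps.

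Restrict this MGS to $Q_G$. Its length does not increase. By Lemma 2.2, each sweep has at most $N$ steps whose $c$-vectors are supported on the $N$ vertices of $Q_G$. So the restricted sequence also has length at most $2(\kappa-1)N$. ∎

## 7. Proof of Theorem C

We count the red steps of one path with respect to several initial seeds. Similar counts of tropical signs appear in Nakanishi's proof of the dilogarithm identities for pairs of Dynkin diagrams [N].

### 7.1. Changing the initial seed

We work in the exchange graph of a quiver that has a green-to-red sequence. Any seed $s$ can serve as the initial seed. The $c$-vectors of a seed $t$ with respect to $s$ are independent of the path from $s$ to $t$, and they determine $t$ [CKLP, BY].

For a path $\gamma$, let $\operatorname{red}_s(\gamma)$ be the number of its steps that are red with respect to $s$. Reversing a step changes its colour. We use three known facts.

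**(E1)** ([BDP, Proposition 2.10], [Mu], [BHIT]) For each seed $s$ there is a unique seed $\tau s$ that is entirely red with respect to $s$. Its $c$-vectors are the $-e_v$, and this labelling identifies its quiver with that of $s$. These identifications commute with mutation, so that $\tau\mu_vs=\mu_v\tau s$. In particular, $\operatorname{red}_{\tau s}(\tau\gamma)=\operatorname{red}_s(\gamma)$.

**(E2)** ([NZ, Proposition 1.4]) Changing the initial seed from $s$ to $\mu_vs$ changes only the $v$-th coordinate of each $c$-vector, and sends $\pm e_v$ to $\mp e_v$. Thus a step changes colour exactly when its $c$-vector is $\pm e_v$.

**(E3)** ([NZ, Theorem 1.2], [DWZ]) Write $e_v=\sum_j\lambda_j\mathbf c_j$ in the $c$-vectors of any seed. Then the $\lambda_j$ are all nonnegative or all nonpositive. This is sign coherence of $g$-vectors.

The green-to-red sequences of $s$ are exactly the paths from $s$ to $\tau s$. The next lemma is a form of the hemisphere argument of [BHIT].

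**Lemma 7.1.**

(a) *For any seeds $s,s'$, the difference $\operatorname{red}_{s'}(\gamma)-\operatorname{red}_s(\gamma)$ depends on $\gamma$ only through its endpoints.*

(b) *Let $\delta$ be a step from $s$ to $s'=\mu_vs$, and let $\gamma$ be a path from $s$ to $\tau s$. Let $\gamma'$ be the path from $s'$ to $\tau s'$ formed by the reverse of $\delta$, then $\gamma$, then $\tau\delta$. Then $\operatorname{red}_{s'}(\gamma')=\operatorname{red}_s(\gamma)+1$.*

*Proof.* For (a), it suffices by telescoping to treat $s'=\mu_vs$. Take $c$-vectors with respect to $s$. Put $\eta(t)=0$ if the coefficients in (E3) at the seed $t$ are nonnegative, and $\eta(t)=1$ otherwise.

By (1), mutation at $j$ leaves $\lambda_i$ unchanged for $i\ne j$. So $\eta$ can change only if $e_v=\lambda_j\mathbf c_j$, that is, only if $\mathbf c_j=\pm e_v$. A step with $c$-vector $e_v$ raises $\eta$ by one, and a step with $c$-vector $-e_v$ lowers it by one. By (E2), every path $\gamma$ from $t$ to $u$ satisfies
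$$\operatorname{red}_{s'}(\gamma)-\operatorname{red}_s(\gamma)=\eta(u)-\eta(t).$$
This proves (a).

In (b), the first and last steps of $\gamma'$ both have $c$-vector $-e_v$ with respect to $s$. Hence $\operatorname{red}_s(\gamma')=\operatorname{red}_s(\gamma)+2$, $\eta(s')=1$ and $\eta(\tau s')=0$. Now apply the displayed formula to $\gamma'$. ∎

### 7.2. Square products

Two-colour $\Delta$ and $\Delta'$. The vertices of $\Delta\square\Delta'$ are the pairs $(i,j)$. A pair is *even* if $i$ and $j$ have the same colour, and *odd* otherwise. Edges in the rows, which are copies of $\Delta$, point from odd to even vertices. Edges in the columns, which are copies of $\Delta'$, point from even to odd vertices.

A *round* mutates once at each vertex of one parity. These mutations commute. A round reverses all arrows, because the two diagonals created in each square cancel.

Let $t_0$ be the initial seed. Define seeds $t_j$ for $j\in\mathbb Z$ by letting $t_j$ and $t_{j+1}$ differ by the round with the parity of $j$. The following two sequences are due to Keller; we include the short proof.

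**Lemma 7.2.** *From any $t_j$, the $h$ rounds forward form an MGS of length $rr'h/2$. The $h'$ rounds backward form an MGS of length $rr'h'/2$.*

*Proof.* In a forward round, the arrows into a mutated vertex come exactly from its neighbours in its row. Identify the initial $c$-vectors in each row with the simple roots $\alpha_i$ of $\Delta$. By (1), as long as all steps are green, the $c$-vectors in a row have the form $w(\alpha_i)$, and mutation at $i$ replaces $w$ by $ws_i$.

In each row, the $h$ rounds spell an alternating product of $h$ factors. Each factor is the product of the simple reflections of one colour. It is classical that this is a reduced word for the longest element, of length $rh/2$. So all steps are green, and all final $c$-vectors are negative.

The backward case is the same, with columns in place of rows. ∎

Put $H=h+h'$. By Lemma 7.2 and (E1),
$$\tau t_j=t_{j+h}=t_{j-h'}.$$
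So $t_j$ depends only on $j$ modulo $H$, and $\tau$ shifts the index. Lemma 7.2 also gives the following.

> $(**)$ Each step of the round from $t_i$ to $t_{i+1}$ is green with respect to $t_{i-h+1},\dots,t_i$, and red with respect to $t_{i+1},\dots,t_{i+h'}$.

Let $\gamma_0$ be the forward path from $t_0$ to $t_h=\tau t_0$.

*Proof of (1).* By symmetry, assume $h\le h'$. By $(**)$, the path $\gamma_0$ is entirely green with respect to $t_0$ and entirely red with respect to $t_h$. For any path $\gamma$ from $t_0$ to $\tau t_0$, Lemma 7.1(a) gives
$$\operatorname{length}(\gamma)\ \ge\ \operatorname{red}_{t_h}(\gamma)-\operatorname{red}_{t_0}(\gamma)\ =\ \operatorname{length}(\gamma_0)\ =\ \frac{rr'h}{2}.$$
The MGS $\gamma_0$ attains this bound.

*Proof of (2).* For a seed $s$ and a path $\gamma$ from $s$ to $\tau s$, put
$$\Psi(s)=\frac1H\sum_{j\bmod H}\operatorname{red}_{t_j}(\gamma)\ -\ \operatorname{red}_s(\gamma).$$
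By Lemma 7.1(a), this does not depend on $\gamma$. Clearly $\operatorname{length}(\gamma)\ge\Psi(s)$.

We claim that $\Psi$ is constant. Take $s'$, $\delta$ and $\gamma'$ as in Lemma 7.1(b). Since $\tau$ shifts the $t_j$, (E1) gives
$$\sum_{j\bmod H}\operatorname{red}_{t_j}(\tau\delta)=\sum_{j\bmod H}\operatorname{red}_{t_j}(\delta).$$
For each $j$, exactly one of $\delta$ and its reverse is red with respect to $t_j$. So replacing $\gamma$ by $\gamma'$ raises the average in $\Psi$ by one. By Lemma 7.1(b), the subtracted term also rises by one. Hence $\Psi(s')=\Psi(s)$, which proves the claim.

Finally, evaluate $\Psi$ at $t_0$ using $\gamma_0$. By $(**)$, each step of $\gamma_0$ is red for exactly $h'$ of the $H$ indices. So
$$\Psi=\frac{h'}{H}\cdot\frac{rr'h}{2}.$$

*Proof of (3).* The quivers of top-cell plabic graphs are mutation equivalent to $A_{k-1}\square A_{m-1}$ [S]. Apply (2) with $h=k$, $h'=m$ and $rr'=\rho$. The last inequality holds because $\max(k,m)\ge n/2$. ∎
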